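\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title{A converse to the Barraud--Cornea inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a lower bound for the Gromov width of rational Lagrangian submanifolds of Liouville manifolds, converse to the inequality of Barraud and Cornea. It shows that, after one stabilization, the width of every monotone Lagrangian torus in $\C^n$ is exactly twice its minimal disk area.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ and $L'$ be closed Lagrangian submanifolds of a symplectic manifold $(M^{2n},\omega)$. The width $w(L;L')$ is the supremum of $\pi r^2$ over the symplectic balls of radius $r$ that avoid $L'$ and meet $L$ exactly along their real part. We write $w(L)$ when $L'$ is empty. For Hamiltonian isotopic Lagrangians, Barraud and Cornea \cite{bc2} conjectured the bound
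\begin{equation}\label{eqbc}
w(L;L')\leq 2\nabla(L,L')
\end{equation}
in terms of the Hofer distance, and Charette \cite{cha} proved it in the monotone case. The holomorphic curves behind \eqref{eqbc} forbid large balls, but they do not say whether the smaller ones exist. This article constructs them.

Suppose that $(M,\lambda)$ is a Liouville manifold, for instance $\C^n$. Given $a>0$, call the pair $(L,L')$ \textit{$a$-rational} if $\int_\gamma\lambda\in a\Z$ for every loop $\gamma$ in $L\cup L'$. A monotone Lagrangian in $\C^n$ is $a$-rational, with $a$ the least positive area of a disk on it. Denote by $w_N(L;L')$ the width of the pair $(L\times\R^N,L'\times\R^N)$ in $M\times\C^N$.

\begin{theorem}\label{thmwidth}
Let $(L,L')$ be an $a$-rational pair in a Liouville manifold, with $L'$ transverse to $L$ and possibly empty. Then
$$w_1(L;L')\geq 2a.$$
If $L$ and $L'$ are also monotone and Hamiltonian isotopic, then for all $N\geq1$
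$$2a\leq w_N(L;L')\leq 2\nabla(L,L').$$
\end{theorem}

The lower bound comes from a statement that involves no stabilization and produces much more than a ball. Write $B^{2m}(c)=\{z\in\C^m\;|\;\pi|z|^2<c\}$ and $D(c)=B^2(c)$.

\begin{theorem}\label{thmcyl}
Let $(Y^{2m+1},\alpha)$ be a contact manifold. Let $K^{m+1}\subset Y$ be a closed submanifold on which $\alpha$ is closed, with periods in $a\Z$. For every $c<2a$ and every $R>0$, there is a symplectic embedding of $B^{2m}(R)\times D(c)$ into the symplectization of $Y$ that meets the Lagrangian $\{1\}\times K$ exactly along its real part.
\end{theorem}

In many cases this matches the bound given by holomorphic disks. One then obtains the exact width, and the solution of the relative packing problem for any number of balls. The \textit{size} of a closed ellipsoid or polydisk with factors of area $c_1,\dots,c_d$ is $\min c_i$, and $S^1(a)\subset\C$ is the circle enclosing area $a$.

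\begin{theorem}\label{thmexact}
Let $K$ be one of the following Lagrangians.
\begin{enumerate}
\item $L\times\R^N\subset\C^{n+N}$, where $N\geq1$ and $L\subset\C^n$ is any monotone torus with minimal disk area $a$.
\item $L\times S^1(a)\subset M\times\C$, where $L$ is any $a$-rational Lagrangian, monotone or not, in a Liouville manifold $M$.
\item A monotone torus in $\C^n$, $n\geq2$, with minimal disk area $a$, that lies on a star-shaped hypersurface or is the Chekanov suspension of a monotone torus.
\end{enumerate}
Then $w(K)=2a$. A finite disjoint union of closed ellipsoids and polydisks embeds relative to $K$ if and only if each of them has size less than $2a$.
\end{theorem}

Upper bounds for the width have been studied at length. They are known below the bubbling threshold \cite{bc,bc2}, for monotone Lagrangians \cite{bic,cha,ks}, for orientable surfaces \cite{cha2} and for many Lagrangians of non-positive curvature \cite{bm}; see \cite{li} for recent uniruling results. On the other hand, \eqref{eqbc} fails in general, since Dimitroglou Rizell \cite{dr} found closed Lagrangians of infinite width in $\C^n$. The lower bounds we know of all use special geometry: a torus action \cite{buh,sch}, a real structure \cite{rie}, a cotangent bundle \cite{bro}, or a cylinder over a Legendrian \cite{dr,st}. Theorem \ref{thmwidth} uses only the periods of $\lambda$. It is a Lagrangian form, after one stabilization, of Biran's conjecture \cite{bir} that an integral symplectic manifold has Gromov width at least one.

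Theorem \ref{thmwidth} also measures the strength of \eqref{eqbc}. If $L'$ is a disjoint Hamiltonian image of a monotone $L\subset\C^n$, the theorem gives $a\leq\nabla(L,L')$. So Chekanov's energy estimate \cite{chek} for such a Lagrangian factors through the width. If $L$ is a torus, Theorems \ref{thmwidth} and \ref{thmexact} give $w_N(L;L')=2a$ for all $N\geq1$ and all such $L'$. Stabilized balls therefore detect Chekanov's bound and nothing more.

Case (3) of Theorem \ref{thmexact} contains the Chekanov tori \cite{chek2}, and the infinite family obtained by lifting Vianna's tori from $\C P^2$ to $S^5\subset\C^3$ \cite{via,bre}. In all three cases, one can place arbitrarily many disjoint balls of almost maximal size along $K$. There is thus no volume obstruction, and no obstruction from curves of higher genus or from curves through several points.

Two natural extensions remain open. We do not know whether $w(L)\geq2a$ holds for every $a$-rational $L\subset\C^n$ without stabilization. Nor do we know whether, for irrational $L$, one can replace $a$ by the least area of a holomorphic disk.

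The proof is elementary. The cone over $K$ in the symplectization is coisotropic, and it projects to an annulus in which the part below $K$ has area $a$. The annulus contains a disk of area almost $2a$ bisected by the image of $K$. A priori this disk can be thickened only slightly in the other directions. A hyperbolic flow carries it far up the cone, where there is room for any thickening, and this flow lifts to the ambient manifold. We set up these structures in \S\ref{secstruct} and prove the theorems in \S\ref{secproof}. The standard upper bounds are collected in \S\ref{secarea}.

\section{Acknowledgements}
Several ideas used here come from earlier work. Lagrangians built from a curve in the plane spanned by the Liouville and Reeb directions appear in Mohnke's work on the chord conjecture \cite{moh}. Pre-Lagrangian submanifolds were introduced in \cite{ehs}. Enlarging a relative ball by moving it up a cone is due to Dimitroglou Rizell \cite{dr}, and was also used by Sabloff and Traynor \cite{st}. Changing scale through a contact isotopy of a prequantization is the mechanism of contact squeezing \cite{ekp}.

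\section{Geometric structures}\label{secstruct}

\subsection{Definitions and conventions}
Closed Lagrangians are compact, connected and of positive dimension. Hamiltonian vector fields are defined by $\imath_{X_H}\omega=-dH$. The Hofer distance $\nabla(L,L')$ is the infimum of $\int_0^1(\max H_t-\min H_t)\,dt$ over the compactly supported Hamiltonians whose time one map sends $L$ to $L'$. A Lagrangian is \textit{monotone} if area is a positive multiple of the Maslov index $\mu$ on $\pi_2(M,L)$, and its minimal Maslov number is at least $2$.

On $\C^m$ we use $\lambda_0=\frac12\sum(x_i\,dy_i-y_i\,dx_i)$ and $\omega_0=d\lambda_0$. A symplectic embedding $e$ of an open set $X\subset\C^d$ is \textit{relative to} a Lagrangian $K$ if $e^{-1}(K)=X\cap\R^d$. A relative embedding of a compact set is the restriction of a relative embedding of an open neighbourhood.

A \textit{Liouville manifold} $(M,\lambda)$ is the completion of a Liouville domain. We write $\rho_\tau$ for the time $\log\tau$ map of its Liouville flow, so that $\rho_\tau^*\lambda=\tau\lambda$ for all $\tau>0$.

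The \textit{symplectization} of a contact manifold $(Y^{2m+1},\alpha)$ is $SY=(0,\infty)\times Y$ with the form $\omega=d(\tau\alpha)$. We do not assume $Y$ compact. Finally, for a fixed $a>0$ we consider the annulus and its central circle
$$A=(0,\infty)\times\R/a\Z,\qquad \sigma=d\tau\wedge dt,\qquad S=\{\tau=1\}.$$

\subsection{The cone over a pre-Lagrangian}\label{seccone}
Let $K\subset Y$ be a closed submanifold of dimension $m+1$. Let $\theta$ be a smooth map from an open neighbourhood $U$ of $K$ to $\R/a\Z$ such that
\begin{equation}\label{eqtheta}
\alpha|_{TK}=d\theta|_{TK}.
\end{equation}
Then $d\alpha$ vanishes on $K$, so $\{1\}\times K$ is Lagrangian in $SY$.

The form $d\alpha$ has rank $2m$. Hence a subspace of dimension $m+1$ on which it vanishes must contain its kernel. The Reeb field is therefore tangent to $K$, and $K$ is invariant under the Reeb flow. In particular $\theta|_K$ is a submersion.

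Consider the cone and the submersion
$$C=(0,\infty)\times K,\qquad \Pi:C\to A,\qquad \Pi(\tau,y)=(\tau,\theta(y)).$$
By \eqref{eqtheta} we have $\omega|_C=\Pi^*\sigma$. The kernel of $\omega|_C$ is thus $\ker d\Pi$. It has dimension $m$, which is the codimension of $C$. So $C$ is coisotropic and
$$(TC)^\omega=\ker d\Pi .$$
Note also that $\{1\}\times K=\Pi^{-1}(S)$.

\begin{lemma}\label{lemlift}
Let $h:A\to\R$ be smooth and compactly supported, with flow $\psi_s$. Let $\chi:Y\to\R$ have compact support in $U$ and equal $1$ near $K$. Then the flow $\Psi_s$ of
$$H(\tau,y)=\chi(y)\,h(\tau,\theta(y))$$
preserves $C$, and $\Pi\circ\Psi_s=\psi_s\circ\Pi$ on $C$. In particular
$$\Psi_s(\{1\}\times K)=\Pi^{-1}(\psi_s(S)).$$
\end{lemma}

\begin{proof}
The function $H$ has compact support in $SY$, and $H|_C=h\circ\Pi$. At a point of $C$ and for $v\in\ker d\Pi=(TC)^\omega$, we have $\omega(X_H,v)=-dH(v)=0$. Hence $X_H$ is tangent to $C$. As $C$ is closed in $SY$, the flow preserves it. For any $v\in TC$,
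$$\sigma(d\Pi(X_H),d\Pi(v))=\omega(X_H,v)=-dh(d\Pi(v)).$$
Since $d\Pi$ is onto, $d\Pi(X_H)=X_h$.
\end{proof}

\subsection{A chart along a ray}
We keep the same notation. Fix $x\in K$, and subtract a constant from $\theta$ so that $\theta(x)=0$. The next lemma says that the room transverse to the annulus grows linearly along the ray through $x$.

\begin{lemma}\label{lemchart}
Let $V\subset Y$ be a neighbourhood of $x$. There are $\delta\in(0,a/2)$ and a symplectic embedding $\Phi$ of
$$\Omega=\{(\zeta,\tau,t)\in\C^m\times(0,\infty)\times\R\;|\;|t|<\delta,\ \pi|\zeta|^2<\delta\tau\},$$
with the form $\omega_0+d\tau\wedge dt$, into $(0,\infty)\times V$, such that
\begin{enumerate}
\item $\Phi(\zeta,\tau,t)\in C$ if and only if $\zeta\in\R^m$;
\item $\Pi(\Phi(\zeta,\tau,t))=(\tau,t)$ for $\zeta\in\R^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a small hypersurface through $x$ transverse to the Reeb field. The form $d\alpha$ is symplectic on it. It meets $K$ transversally, in a Lagrangian submanifold. By the relative Darboux theorem, there is a chart $g$ from a small ball of $\C^m$ to this hypersurface with $g(0)=x$, with $g^*d\alpha=\omega_0$, and with $g(z)\in K$ exactly when $z\in\R^m$. Write $g^*\alpha-\lambda_0=df$ with $f(0)=0$.

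Let $\varphi^s$ be the Reeb flow. The map $(z,s)\mapsto\varphi^s(g(z))$ pulls $\alpha$ back to $ds+g^*\alpha$. Therefore
$$j(z,t)=\varphi^{\,t-f(z)}(g(z))\qquad\text{satisfies}\qquad j^*\alpha=dt+\lambda_0.$$
For $\delta$ small, $j$ embeds $B^{2m}(\delta)\times(-\delta,\delta)$ into $V$. Since $K$ is invariant under the Reeb flow, $j(z,t)\in K$ if and only if $z\in\R^m$. The form $\lambda_0$ vanishes on $\R^m$, so \eqref{eqtheta} gives $\theta(j(z,t))=t$ for real $z$.

Now set
$$\Phi(\zeta,\tau,t)=\big(\tau,\;j(\zeta/\sqrt\tau,\,t)\big).$$
The map $(\zeta,\tau)\mapsto\zeta/\sqrt\tau$ pulls $\lambda_0$ back to $\tau^{-1}\lambda_0$; there is no $d\tau$ term because $\lambda_0$ vanishes on the radial field. Hence $\Phi^*(\tau\alpha)=\tau\,dt+\lambda_0$, and $\Phi$ is symplectic. Properties (1) and (2) follow from those of $j$.
\end{proof}

\subsection{A disk in the annulus}
The bound $2a$ enters only through the following lemma.

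\begin{lemma}\label{lemdisk}
Let $0<c<2a$. There is a symplectic embedding $\iota:D(c)\to A$ with $\iota^{-1}(S)=D(c)\cap\R$ and with the following property. For any $\delta\in(0,a/2)$ and $P>0$, there is a compactly supported function on $A$ whose Hamiltonian flow $\psi_s$ satisfies, for some $T>0$,
$$\psi_T(\iota(D(c)))\subset\{\tau>P,\ |t|<\delta\}.$$
\end{lemma}

\begin{proof}
Choose $0<b<1$ and $0<\ell<a$ with $2b\ell=c$, and let
$$Q=\{|\tau-1|<b,\ |t|<\ell/2\}\subset A.$$
Write $c=\pi r^2$, and put
$$F(u)=-\frac\ell2+\frac1b\int_{-r}^u\sqrt{r^2-\xi^2}\,d\xi,\qquad \iota(u+iv)=\Big(1-\frac{v}{F'(u)},\;F(u)\Big).$$
The function $F$ increases from $-\ell/2$ to $\ell/2$ on $(-r,r)$. So $\iota$ is a diffeomorphism from $D(c)$ onto $Q$. It satisfies $\iota^*\sigma=du\wedge dv$, and $\iota(u+iv)\in S$ exactly when $v=0$.

On the strip $\{|t|<a/2\}\subset A$, the function $-\tau t$ generates the flow
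$$(\tau,t)\mapsto(e^s\tau,\,e^{-s}t),\qquad s\geq0.$$
Choose $T>0$ with $e^T(1-b)>P$ and $e^{-T}\ell/2<\delta$. The trajectories starting in $\overline Q$ stay in a compact subset of the strip for $0\leq s\leq T$. It suffices to cut off $-\tau t$ outside a neighbourhood of that subset.
\end{proof}

\subsection{Symplectizations inside Liouville manifolds}\label{secsympl}
We use three embeddings of symplectizations.

First, let $Y\subset\C^n$ be a star-shaped hypersurface, that is, one meeting each ray from the origin once and transversally. With $\alpha=\lambda_0|_Y$, the map $(\tau,y)\mapsto\sqrt\tau\,y$ identifies $SY$ with $\C^n\setminus\{0\}$.

Second, let $(M,\lambda)$ be a Liouville manifold. The form $\alpha=\lambda+ds$ is a contact form on $Y=M\times\R/a\Z$. The map
\begin{equation}\label{eqcot}
SY\to M\times T^*(\R/a\Z),\qquad(\tau,y,s)\mapsto(\rho_\tau(y),\,s,\,p=\tau-1),
\end{equation}
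is a diffeomorphism onto $\{p>-1\}$. It pulls $\lambda+(p+1)\,ds$ back to $\tau\alpha$, because $\lambda$ vanishes on the Liouville field. So it is symplectic. For any $L\subset M$, the preimage of the product of $L$ with the zero section is $\{1\}\times L\times\R/a\Z$.

Third, for the same $Y$, the map
\begin{equation}\label{eqplane}
SY\to M\times\C,\qquad(\tau,y,s)\mapsto\big(\rho_\tau(y),\,\sqrt{a\tau/\pi}\;e^{2\pi is/a}\big),
\end{equation}
is an embedding that pulls $\lambda+\lambda_0$ back to $\tau\alpha$. The preimage of $L\times S^1(a)$ is again $\{1\}\times L\times\R/a\Z$.

\section{Proof of Theorems \ref{thmwidth}, \ref{thmcyl} and \ref{thmexact}}\label{secproof}
All the lower bounds are deduced from one statement, which allows for a second Lagrangian.

\begin{theorem}\label{thmmain}
Let $K,K'\subset Y$ be closed submanifolds of dimension $m+1$, with $K\not\subset K'$ and $K'$ possibly empty. Suppose that a smooth map $\theta$ from a neighbourhood of $K\cup K'$ to $\R/a\Z$ satisfies \eqref{eqtheta} along both $K$ and $K'$. Then for all $c<2a$ and $R>0$, there is a symplectic embedding
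$$e:B^{2m}(R)\times D(c)\to SY$$
that is relative to $\{1\}\times K$ and whose image is disjoint from $\{1\}\times K'$.
\end{theorem}

\begin{proof}
Let $C$ and $C'$ be the cones over $K$ and $K'$. Pick $x\in K\setminus K'$ and normalize $\theta(x)=0$. Lemma \ref{lemchart}, applied with $V=Y\setminus K'$, gives $\delta$ and a chart $\Phi$ whose image misses $C'$.

Apply Lemma \ref{lemdisk} with this $\delta$ and with $P=R/\delta$. We get $\iota$, a function $h$ on $A$, and its time $T$ map $\psi$. Since $\delta<a/2$, we may regard $\{\tau>P,\ |t|<\delta\}$ as a subset of $(0,\infty)\times\R$. For $\zeta\in B^{2m}(R)$ and $\tau>P$ we have $\pi|\zeta|^2<\delta\tau$. Hence
$$\tilde e(\zeta,z)=\Phi\big(\zeta,\,\psi(\iota(z))\big)$$
is a well defined symplectic embedding of $B^{2m}(R)\times D(c)$. Its image misses $C'$.

Choose the cut-off $\chi$ of Lemma \ref{lemlift} equal to $1$ near $K\cup K'$, and let $\Psi$ be the time $T$ map of the resulting Hamiltonian. That lemma applies to $K$ and to $K'$, with the same Hamiltonian. It gives
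$$\Psi(\{1\}\times K)=\Pi^{-1}(\psi(S))\subset C,\qquad\Psi(\{1\}\times K')\subset C'.$$

Put $e=\Psi^{-1}\circ\tilde e$. By the second inclusion, the image of $e$ misses $\{1\}\times K'$. By Lemma \ref{lemchart},
\begin{align*}
e(\zeta,z)\in\{1\}\times K
&\iff\tilde e(\zeta,z)\in\Pi^{-1}(\psi(S))\\
&\iff\zeta\in\R^m\ \text{ and }\ \psi(\iota(z))\in\psi(S)\\
&\iff\zeta\in\R^m\ \text{ and }\ z\in\R .\qedhere
\end{align*}
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thmcyl}.}
The periods of $\alpha|_K$ lie in $a\Z$, so integrating $\alpha$ along paths defines a map $K\to\R/a\Z$. Extend it to a tubular neighbourhood of $K$ and apply Theorem \ref{thmmain} with $K'$ empty.\qed

\medskip
No exactness of an ambient manifold is needed here. For example, let $Y$ be a prequantization bundle with fibre $\R/a\Z$ over any symplectic manifold, with trivial holonomy over a closed Lagrangian $L$. Then Theorem \ref{thmcyl} applies to the preimage of $L$ in $Y$.

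\medskip
\noindent\textbf{Proof of Theorem \ref{thmwidth}.}
\textit{Lower bound.} On each component of $L\cup L'$, integrate $\lambda$ along piecewise smooth paths from a base point. By rationality this defines a map $\theta_0:L\cup L'\to\R/a\Z$. It is smooth on $L$ and on $L'$, where its differential is the restriction of $\lambda$.

We extend it to a neighbourhood. Let $f=\exp(2\pi i\theta_0/a)$. Near a point of $L\cap L'$, choose coordinates $(u,v)\in\R^n\times\R^n$ in which $L=\{v=0\}$ and $L'=\{u=0\}$. Then $f(u,0)+f(0,v)-f(0,0)$ is a smooth local extension of $f$. At the other points of $L\cup L'$, local extensions clearly exist. A partition of unity gives a smooth complex valued extension, which does not vanish near $L\cup L'$. Its argument, multiplied by $a/2\pi$, is a smooth extension of $\theta_0$. We keep the name $\theta_0$ for it.

Now take
$$Y=M\times\R/a\Z,\qquad K=L\times\R/a\Z,\qquad K'=L'\times\R/a\Z,\qquad\theta(y,s)=\theta_0(y)+s.$$
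Transversality gives $K\not\subset K'$, so Theorem \ref{thmmain} applies with $m=n$. Compose the resulting embedding with \eqref{eqcot}. This embeds $B^{2n}(R)\times D(c)$ into $M\times T^*(\R/a\Z)$, relative to the product of $L$ with the zero section and avoiding the product of $L'$ with the zero section.

The domain is simply connected, so the embedding lifts to the cover $M\times T^*\R=M\times\C$. The lift is relative to $L\times\R$ and avoids $L'\times\R$. For $R\geq c$ the domain contains $B^{2n+2}(c)$. Letting $c\to2a$ gives $w_1(L;L')\geq2a$. Taking the product with $(\C^{N-1},\R^{N-1})$ gives $w_N(L;L')\geq2a$.

\textit{Upper bound.} Consider a ball in $M\times\C^N$ relative to $L\times\R^N$ and avoiding $L'\times\R^N$. Shrink it slightly, so that its image is bounded. For $\ell$ large, it projects injectively to $M\times T^*T^N$, where $T^N=\R^N/\ell\Z^N$. The projected ball is relative to $L\times T^N$ and avoids $L'\times T^N$. These two Lagrangians are closed and monotone, and the ambient manifold is tame.

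Suppose that $H_t$ takes $L$ to $L'$. Let $\chi(p)$ be a compactly supported function of the cotangent variable, with values in $[0,1]$ and equal to $1$ near $0$. Then $\chi(p)H_t$ takes $L\times T^N$ to $L'\times T^N$. As $M$ is not compact, $0$ lies in the range of $H_t$, so the oscillation does not increase. Hence $\nabla(L\times T^N,L'\times T^N)\leq\nabla(L,L')$, and Proposition \ref{propcha} concludes.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thmexact}.}
Let $d=\dim K\geq2$. We first show that $B^{2d-2}(R)\times D(c)$ embeds relative to $K$, for all $R>0$ and $c<2a$.

Case (1): For $N=1$ this was shown in the previous proof. For $N>1$, take the product with $(\C^{N-1},\R^{N-1})$ and permute the coordinates.

Case (2): Apply Theorem \ref{thmcyl} to $L\times\R/a\Z\subset M\times\R/a\Z$, and compose with \eqref{eqplane}.

Case (3): If $K$ lies on a star-shaped hypersurface $Y$, then $\lambda_0|_K$ is closed with periods in $a\Z$. Theorem \ref{thmcyl} applies in $SY=\C^n\setminus\{0\}$.

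The Chekanov suspension \cite{chek2} of a torus $L\subset\C^{n-1}=T^*\R^{n-1}$ is the image of $L\times S^1$ under the embedding $T^*(\R^{n-1}\times S^1)\to T^*\R^n$ induced by the open embedding
$$(q_1,\dots,q_{n-1},\phi)\mapsto(q_1,\dots,q_{n-2},\,e^{q_{n-1}}\cos\phi,\,e^{q_{n-1}}\sin\phi).$$
This embedding preserves the canonical one-form, which vanishes on the factor $S^1$. So $L$ and its suspension have the same periods, and $L$ is $a$-rational. The embedding built with \eqref{eqcot} in the previous proof then gives the claim.

Next we show that $w(K)\leq2a$.

Case (1): As in the previous proof, it is enough to bound the width of $L\times T^N\subset\C^n\times T^*T^N$. This is a displaceable monotone torus whose disks have areas generating $a\Z$. By Proposition \ref{proptorus}, it has a class $\beta$ of Maslov index $2$ with $\nu(\beta)=1$. By monotonicity $\beta$ has area $a$. Proposition \ref{propmin} gives the bound.

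Case (2): By Stokes' theorem, all disks on $K$ have area in $a\Z$. Let $\beta$ be the class of $\{pt\}\times\overline{D(a)}$, and use a split almost complex structure that is standard on $\C$. The first component of a holomorphic disk in the class $\beta$ has area zero, so it is constant. The second component is a biholomorphism onto $\overline{D(a)}$. These disks are regular, and the evaluation map is a diffeomorphism onto $K$. Thus $\nu(\beta)=1$, and Proposition \ref{propmin} applies.

Case (3): Apply Propositions \ref{proptorus} and \ref{propmin} to $K$ itself.

Together, the two steps give $w(K)=2a$. It remains to treat a union $X_1\sqcup\dots\sqcup X_k$ of closed ellipsoids and polydisks.

If $X_i$ embeds relative to $K$, then so does a ball of capacity slightly larger than the size of $X_i$. That size is therefore less than $2a$.

Conversely, suppose that all the sizes are less than $2a$. After a permutation of coordinates, each $X_i$ lies in $B^{2d-2}(R_0)\times D(c)$ for some $R_0$ and some $c<2a$. Translate the $X_i$ by real vectors of the first factor until they are disjoint. Permutations and real translations preserve $\R^d$. The translates lie in $B^{2d-2}(R)\times D(c)$ for $R$ large, and this domain embeds relative to $K$.\qed

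\section{Area estimates}\label{secarea}
This section contains the upper bounds used in \S\ref{secproof}, none of which is new. The ambient manifold $W$ is tame. Almost complex structures are compatible, and agree with a fixed tame one outside a compact set.

\begin{proposition}[{\cite[Theorem 1.1]{cha}}]\label{propcha}
If $L,L'\subset W$ are closed, monotone and Hamiltonian isotopic, then $w(L;L')\leq2\nabla(L,L')$.
\end{proposition}

Let $K\subset W$ be a closed Lagrangian on which all disks have area in $a\Z$. Let $\beta\in H_2(W,K)$ be a disk class with Maslov index $2$ and area $a$. Since this area is minimal, holomorphic disks in the class $\beta$ cannot bubble, and they are simple by Lazzarini's decomposition theorem \cite{laz}. For generic $J$, the unparametrized $J$-holomorphic disks in the class $\beta$ with one boundary marked point therefore form a closed manifold of dimension $\dim K$. Let $\nu(\beta)\in\Z_2$ be the degree of its evaluation map to $K$. The usual cobordism argument shows that $\nu(\beta)$ is the same for all regular $J$.

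\begin{proposition}[{cf.\ \cite{bc,bic}}]\label{propmin}
If $\nu(\beta)=1$, then $w(K)\leq2a$.
\end{proposition}

\begin{proof}
Let $e$ be a relative embedding of a ball of capacity $c$, and let $c'<c$. Choose $J$ equal to the image under $e$ of the standard complex structure on the ball of capacity $c'$. For every regular structure the evaluation map is onto. By Gromov compactness there is then a $J$-holomorphic disk of area $a$ whose boundary passes through $e(0)$.

Pull back the part of this disk that lies in the smaller ball, and reflect it across the real part. The result is a complex curve through the centre, properly contained in that ball. By Lelong's inequality its area is at least $c'$. Hence $c'\leq2a$.
\end{proof}

\begin{proposition}[\cite{bic,bic3}]\label{proptorus}
A displaceable monotone Lagrangian torus $K\subset W$ has minimal Maslov number $2$, and $\nu(\beta)=1$ for some class $\beta$ of Maslov index $2$.
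\end{proposition}

Indeed, Biran and Cornea show that the quantum homology over $\Z_2$ of a monotone torus is non-zero unless the class $\sum_{\mu(\beta)=2}\nu(\beta)\,\partial\beta\in H_1(K;\Z_2)$ is non-zero. The quantum homology of a displaceable Lagrangian vanishes.

\begin{thebibliography}{99}

\bibitem{bc2} J.-F. Barraud and O. Cornea, \emph{Homotopic dynamics in symplectic topology}, in: Morse theoretic methods in nonlinear analysis and in symplectic topology, Springer, 2006.

\bibitem{bc} J.-F. Barraud and O. Cornea, \emph{Lagrangian intersections and the Serre spectral sequence}, Ann. of Math. 166 (2007).

\bibitem{bir} P. Biran, \emph{From symplectic packing to algebraic geometry and back}, European Congress of Mathematics (Barcelona, 2000), vol. II, Birkh\"auser, 2001.

\bibitem{bic3} P. Biran and O. Cornea, \emph{Quantum structures for Lagrangian submanifolds}, arXiv:0708.4221.

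\bibitem{bic} P. Biran and O. Cornea, \emph{Rigidity and uniruling for Lagrangian submanifolds}, Geom. Topol. 13 (2009).

\bibitem{bm} M. S. Borman and M. McLean, \emph{Bounding Lagrangian widths via geodesic paths}, Compos. Math. 150 (2014).

\bibitem{bre} J. Brendel, \emph{Local exotic tori}, preprint, 2023.

\bibitem{bro} F. Bro\'ci\'c, \emph{Riemannian distance and symplectic embeddings in cotangent bundle}, arXiv:2303.12752.

\bibitem{buh} L. Buhovsky, \emph{A maximal relative symplectic packing construction}, J. Symplectic Geom. 8 (2010).

\bibitem{cha} F. Charette, \emph{A geometric refinement of a theorem of Chekanov}, J. Symplectic Geom. 10 (2012), arXiv:1011.0392.

\bibitem{cha2} F. Charette, \emph{Gromov width and uniruling for orientable Lagrangian surfaces}, Algebr. Geom. Topol. 15 (2015).

\bibitem{chek2} Yu. Chekanov, \emph{Lagrangian tori in a symplectic vector space and global symplectomorphisms}, Math. Z. 223 (1996).

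\bibitem{chek} Yu. Chekanov, \emph{Lagrangian intersections, symplectic energy, and areas of holomorphic curves}, Duke Math. J. 95 (1998).

\bibitem{dr} G. Dimitroglou Rizell, \emph{Exact Lagrangian caps and non-uniruled Lagrangian submanifolds}, Ark. Mat. 53 (2015).

\bibitem{ehs} Y. Eliashberg, H. Hofer and D. Salamon, \emph{Lagrangian intersections in contact geometry}, Geom. Funct. Anal. 5 (1995).

\bibitem{ekp} Y. Eliashberg, S. S. Kim and L. Polterovich, \emph{Geometry of contact transformations and domains: orderability versus squeezing}, Geom. Topol. 10 (2006).

\bibitem{ks} A. Kislev and E. Shelukhin, \emph{Bounds on spectral norms and barcodes}, Geom. Topol. 25 (2021).

\bibitem{laz} L. Lazzarini, \emph{Relative frames on $J$-holomorphic curves}, J. Fixed Point Theory Appl. 9 (2011).

\bibitem{li} S. Li, \emph{Floer theory on based loops and fundamental groups of Lagrangians in $\C^n$}, arXiv:2611.06574.

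\bibitem{moh} K. Mohnke, \emph{Holomorphic disks and the chord conjecture}, Ann. of Math. 154 (2001).

\bibitem{rie} A. Rieser, \emph{Lagrangian blow-ups, blow-downs, and applications to real packing}, arXiv:1012.1034.

\bibitem{st} J. Sabloff and L. Traynor, \emph{The relative Gromov width of Lagrangian cobordisms between Legendrians}, arXiv:1708.03356.

\bibitem{sch} F. Schlenk, \emph{Packing symplectic manifolds by hand}, J. Symplectic Geom. 3 (2005).

\bibitem{via} R. Vianna, \emph{Infinitely many exotic monotone Lagrangian tori in $\C P^2$}, J. Topol. 9 (2016).

\end{thebibliography}

\end{document}
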